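\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\zzc}{$\langle 0,0,\gamma\rangle$}

\begin{document}

\title{Testing Relaxed Clustered Planarity with One Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \zzc-drawing of a clustered graph may have crossings between the regions of its clusters, and no other crossings. Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli gave a polynomial-time test for the existence of such a drawing when the underlying graph is biconnected. Their proof combines SPQR-trees, PQ-trees, and 2-SAT with a long case analysis. We give a short proof that needs none of these: the test is Gaussian elimination on one system of equations modulo $2$, and its correctness follows from a pivoting step in a tournament.

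The statement of the theorem needs one qualification. The original proof, like ours, constructs each region on its own, whereas the original definition also asks the region of a cluster to contain those of its subclusters. For flat hierarchies this makes no difference. In general it does: we show that enforcing containment makes the problem NP-hard, so that this reading of the theorem is false unless P${}={}$NP.
\end{abstract}
\textsf{clustered planarity, planar graphs, linear systems, NP-hardness}

\section{Introduction}

A \emph{clustered graph} $C(G,T)$ is a graph $G$ together with a rooted tree $T$ having the vertices of $G$ as its leaves. Every internal node $\mu$ of $T$ is a \emph{cluster} and stands for the set of leaves below it. To draw $C(G,T)$, one draws $G$ and encloses each cluster in a region. Edges may then cross edges, edges may cross regions, and regions may cross regions. If none of this happens, the drawing is \emph{c-planar}~\cite{fce}. After a long series of partial results, c-planarity was shown to be decidable in polynomial time~\cite{ft,bfr}.

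Angelini et al.~\cite{add} introduced a relaxation, the \zzc-drawings, in which crossings between regions are tolerated. Their main result~\cite[Theorem~4]{add} is a polynomial-time test for the existence of such a drawing when $G$ is biconnected. The proof classifies the embeddings of the pertinent graphs of an SPQR-tree, characterizes the extensible embeddings of the skeletons, orders parallel components with PQ-trees, and chooses flips with 2-SAT formulas. We know of no other proof. Athenst\"adt and Cornelsen~\cite{ac} use similar tools for overlapping clusters that induce connected subgraphs.

In this paper we replace this machinery with a linear system. We build on the following ideas.

\begin{itemize}
\item Randerath et al.~\cite{r} described level planarity by one left/right variable for each pair of vertices on a level, and asserted that transitivity need not be imposed. We use their variables and their constraints. Their argument has a gap~\cite{fprs}; the assertion was proved by Br\"uckner, Rutter, and Stumpf~\cite{brs} from a Hanani--Tutte theorem~\cite{fpss}. We do not use these results, as we must restore transitivity while preserving further equations.

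\item Linear systems modulo $2$ decide several variants of planarity~\cite{s}. Closest to our work, Fulek, Kyn\v{c}l, Malinovi\'c, and P\'alv\"olgyi~\cite{fkmp} treat in this way c-planarity with two clusters and with connected clusters.

\item Transitivity can also be dropped when recognizing comparability graphs~\cite{gh} and the consecutive-ones property~\cite{m}. The step by which we restore it is the partition step of quicksort on tournaments (see~\cite{acn}).
\end{itemize}

We must be precise about the statement being proved. The definition in~\cite{add} asks the region of a cluster to contain the regions of its descendants. The algorithm in~\cite{add}, however, searches for an embedding that satisfies the conditions of~\cite[Lemma~1]{add}, and these say exactly that each cluster, taken on its own, can be given a region. We call a drawing \emph{nested} when containment is required and \emph{loose} when it is not. Thus the problem solved in~\cite{add} is the existence of a loose drawing, which is a necessary condition for c-planarity. The two notions turn out to differ.

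Our results, summarized in Tab.~\ref{tab:results}, are as follows.
\begin{enumerate}
\item In Section~\ref{se:test} we give the new proof. It covers loose drawings for every biconnected graph and every hierarchy, and hence also nested drawings for flat hierarchies.
\item In Section~\ref{se:complexity} we explain why we do not prove the same for nested drawings and arbitrary hierarchies. For these, \cite[Lemma~1]{add} fails on a graph with six vertices, and the problem is NP-hard for biconnected graphs. This section is not needed for the new proof.
\end{enumerate}

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|}
\hline
hierarchy & loose & nested\\ \hline\hline
flat & polynomial (Th.~\ref{th:test}) & polynomial (Th.~\ref{th:test})\\ \hline
arbitrary & polynomial (Th.~\ref{th:test}) & NP-hard (Th.~\ref{th:hard})\\ \hline
\end{tabular}
\caption{Existence of a \zzc-drawing when the underlying graph is biconnected.}
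\label{tab:results}
\end{table}

Definitions are collected in Section~\ref{se:preliminaries} and open problems in Section~\ref{se:open}.

\section{Preliminaries}\label{se:preliminaries}

Let $C(G,T)$ be a clustered graph with $G=(V,E)$. We write $V(\mu)$ for the vertex set of a cluster $\mu$, and call $V(\mu)$ and $V\setminus V(\mu)$ the two \emph{shores} of $\mu$. The subgraph induced by $A\subseteq V$ is $G[A]$. The hierarchy is \emph{flat} if every cluster other than the root is a child of the root.

\begin{definition}
A \emph{loose \zzc-drawing} of $C(G,T)$ is a planar drawing of $G$ together with a closed topological disc $R(\mu)$ for each cluster $\mu$, such that the vertices in $R(\mu)$ are exactly those of $V(\mu)$ and each edge crosses the boundary of $R(\mu)$ at most once. It is \emph{nested} if, in addition, $R(\mu)\subseteq R(\nu)$ whenever $\mu$ is a descendant of $\nu$.
\end{definition}

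All curves are in general position. The number $\gamma$ of crossings between regions is unrestricted, so we just speak of loose and nested drawings. An edge with both ends in one shore of $\mu$ crosses the boundary of $R(\mu)$ an even number of times, hence never. For a flat hierarchy, a loose drawing becomes nested when the root is given a large enough disc.

\subsection{Connectivity and $st$-Numberings}

A graph with $n\geq 3$ vertices is \emph{biconnected} if it stays connected after the deletion of any vertex. Given an edge $(s,t)$, an \emph{$st$-numbering} numbers the vertices from $1$ to $n$ so that $s$ is first, $t$ is last, and every other vertex has both a lower and a higher neighbor. The new proof uses two textbook facts about a biconnected graph $G$.

\begin{description}
\item[(F1)] For every edge $(s,t)$, an $st$-numbering exists and can be found in linear time~\cite{et}.
\item[(F2)] Given an $st$-numbering, every planar embedding of $G$ with $(s,t)$ on the outer face is realized by a drawing in which vertex $i$ has ordinate $i$ and all edges are $y$-monotone curves~\cite{rt,tt}; see also~\cite[Chapter~4]{dett}.
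\end{description}

\section{Testing for Drawings with Region-Region Crossings}\label{se:test}

We first express the problem by cycles and then by linear equations. Finally, we show that every solution of the equations leads to a drawing.

\subsection{Drawings and Separating Cycles}

Call a planar drawing of $G$ \emph{good} if, for every shore $A$ of every cluster, no cycle of $G[A]$ separates two vertices outside $A$. This depends only on the embedding, and not on the choice of the outer face. The next lemma is a symmetric form of~\cite[Lemma~1]{add}; for a single cluster see also~\cite{bkm,fkmp}.

\begin{lemma}\label{le:good}
A clustered graph $C(G,T)$ with $G$ connected has a loose drawing if and only if $G$ has a good drawing.
\end{lemma}

\begin{proof}
Let $A$ be a shore of $\mu$. In a loose drawing, $G[A]$ lies on one side of the boundary of $R(\mu)$. The other side is connected and contains all other vertices, so no cycle of $G[A]$ separates them.

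Conversely, take a good drawing on the sphere and a \emph{proper} cluster $\mu$, that is, one with $V(\mu)\neq V$. Call the edges between its shores \emph{cut edges}. The boundary of a thin neighborhood of $G[V(\mu)]$ consists of disjoint simple closed curves. Together they cross each cut edge once, near its end in $\mu$, and miss the rest of $G$. Discard the curves that cross no edge. As long as some face meets more than one curve, merge two curves along a thin band in that face.

Suppose that two curves $\kappa_1\neq\kappa_2$ remain. Color the faces met by $\kappa_1$, and let $F$ be the set of edges between a colored and an uncolored face. Every vertex has even degree in $F$, so $F$ decomposes into cycles. No cut edge is in $F$, since its two sides are met by the same curve. The faces met by $\kappa_2$ are uncolored, so an arc from $\kappa_1$ to $\kappa_2$ crosses $F$ an odd number of times. Hence some cycle $Z\subseteq F$ separates $\kappa_1$ from $\kappa_2$. Having no cut edge, $Z$ lies in one shore $A$. Each $\kappa_i$ crosses a cut edge, whose end outside $A$ is on the same side of $Z$ as $\kappa_i$. This contradicts goodness. So a single curve remains. It separates the two shores, and we let $R(\mu)$ be its side containing $V(\mu)$.

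It remains to return to the plane. An edge leaving a maximal proper cluster has an end outside each proper cluster, so its midpoint is outside all the discs constructed. Choose the point at infinity in a face, close to this midpoint. Give large discs to the clusters that are not proper, and perturb the boundaries into general position.
\end{proof}

\subsection{The Linear System}

Let $G$ be biconnected. Choose any edge $(s,t)$ and an $st$-numbering, and put vertex $i$ on \emph{level} $i$. Subdivide each edge once on every level that it skips, and let the new vertices belong to the same clusters as the lower end of the edge. Call the resulting graph $L$, and let $W$ be the path that replaces $(s,t)$. Edges of $L$ join consecutive levels, and every vertex lies on a \emph{monotone} path from $s$ to $t$, that is, a path that goes up at each step.

The subdivision does not affect the existence of a loose drawing. In one direction, place the new vertices very close to the lower end of their edge. In the other, note that only the top segment of a subdivided edge can cross the boundary of a region. From now on, shores are subsets of $V(L)$.

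Introduce a variable $x(u,v)\in\mathbb{Z}_2$ for each ordered pair of distinct vertices on the same level. The value $1$ is meant to say that $u$ is to the left of $v$. For a cycle $Z$ and a vertex $v$ not on $Z$, define
\[
\sigma(Z,v)=\sum x(u,v),
\]
where the sum has one term for each edge of $Z$ whose lower end $u$ is on the level of $v$. The system is:
\begin{align}
x(u,v)+x(v,u)&=1, \label{eq:anti}\\
x(u,v)&=x(u',v') &&\text{for disjoint edges $(u,u')$, $(v,v')$ between the same two levels,}\label{eq:planar}\\
x(w,v)&=1 &&\text{for $w$ on $W$,}\label{eq:wall}\\
\sigma(Z,u)&=\sigma(Z,v) &&\text{for each shore $A$, each cycle $Z$ of $L[A]$, and all $u,v\notin A$.}\label{eq:side}
\end{align}
By~\eqref{eq:anti}, a solution defines a tournament on each level, with an arc $u\to v$ when $x(u,v)=1$. The solution is \emph{transitive} if none of these tournaments has a cyclic triangle, that is, if each of them is a linear order.

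\begin{lemma}\label{le:system}
Graph $L$ has a good drawing if and only if the system has a transitive solution.
\end{lemma}

\begin{proof}
The transitive solutions of \eqref{eq:anti}--\eqref{eq:wall} are exactly the left-to-right orders of the planar drawings of $L$ with vertices on their levels, $y$-monotone edges, and $W$ leftmost. In such a drawing, $\sigma(Z,v)$ is the parity of the number of crossings of $Z$ with a leftward ray starting just above $v$. So $\sigma(Z,v)=1$ if and only if $v$ is inside $Z$, and \eqref{eq:side} says that the drawing is good.

Every good drawing can be brought to this form. Choose a face incident to $W$ as the outer face and apply (F2). The remaining vertices are all on one side of $W$, as otherwise two monotone paths would enclose $W$. Reflect the drawing if necessary.
\end{proof}

\subsection{Removing Cyclic Triangles}

\begin{lemma}\label{le:pivot}
If the system has a solution, then it has a transitive solution.
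\end{lemma}

\begin{proof}
Given a solution $x$ with a cyclic triangle, we construct a solution $x'$ with fewer cyclic triangles.

\medskip\noindent{\bf A tournament of pieces.}
Move each vertex of a cyclic triangle to a neighbor, all three upward or all three downward. Then
\begin{equation}\tag{$*$}\label{eq:slide}
\text{the three neighbors either form a cyclic triangle or all coincide.}
\end{equation}
This follows from~\eqref{eq:planar}: if exactly two vertices had moved to the same neighbor, the third would have had the same relation to both, which is impossible in a cyclic triangle. Moving our triangle down and up until it collapses, we get three monotone paths $P_0,P_1,P_2$ from a vertex $p$ to a vertex $q$ that form a cyclic triangle on every level strictly between $p$ and $q$. Call these levels the \emph{band}, and call \emph{pieces} the connected components of the subgraph that they induce. A piece is \emph{inner} if it misses $W$ and its only neighbors outside the band are $p$ and $q$.

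\begin{enumerate}
\item[(a)] \emph{For pieces $B\neq B'$, all variables $x(u,v)$ with $u\in B$ and $v\in B'$ have the same value $x(B,B')$.}

Every vertex of $B'$ is on a monotone path $Y\subseteq B'$ across the band. By~\eqref{eq:planar} and the connectivity of $B$, all vertices of $B$ have the same relation to the vertex of $Y$ on their level. Exchanging the roles of $B$ and $B'$ shows that this relation does not depend on $Y$.

\item[(b)] \emph{If a piece $D$ is not inner, then $x(D,B)$ is the same for all inner pieces $B$.}

If $D$ meets $W$, use~\eqref{eq:wall}. Otherwise $D$ has a neighbor $z\notin\{p,q\}$ outside the band, say on the level of $p$, and $x(D,B)=x(z,p)$ by~\eqref{eq:planar}.

\item[(c)] \emph{Paths $P_0,P_1,P_2$ run through three distinct inner pieces.}

Consider the vertices that form a cyclic triangle with the vertices of $P_1$ and $P_2$ on their level. This set contains the interior of $P_0$ and misses $P_1$, $P_2$, and, by~\eqref{eq:wall}, $W$. By~\eqref{eq:slide}, its only outside neighbors are $p$ and $q$. The same argument applies to the other two paths.
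\end{enumerate}

\noindent{\bf The pivoting step.}
Let $B_0$ be the piece of $P_0$. Let $O$ consist of the vertices of $L-\{p,q\}$ that are in no inner piece. We call $O$ and the inner pieces \emph{parts}; no edge joins two different parts. For parts $B,B'$, set $\delta(B,B')=1$ if $B_0,B,B'$ are three inner pieces forming a cyclic triangle, and $\delta(B,B')=0$ otherwise. Obtain $x'$ by reversing all arcs between $B$ and $B'$ whenever $\delta(B,B')=1$.

Equations \eqref{eq:anti} and~\eqref{eq:wall} still hold. So does~\eqref{eq:planar}: two disjoint edges leaving distinct inner pieces in the same direction cannot both end in $p$ or both in $q$, so they stay in those pieces.

Split the inner pieces other than $B_0$ into those with an arc to $B_0$ and those with an arc from $B_0$. Only arcs between the two classes were reversed, and all such arcs now go from the first class to the second. Hence no cyclic triangle of inner pieces contains a reversed arc. By (a) and (b), which remain true, no cyclic triangle of vertices contains one either. So no cyclic triangle has been created, while by (c) those on $P_0,P_1,P_2$ have been destroyed.

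\medskip\noindent{\bf Preserving Equations~\eqref{eq:side}.}
Fix a shore $A$ and a cycle $Z$ of $L[A]$. For a piece $B$, count the edges of $Z$ going up from $B$ on one level of the band. The parity $\pi(Z,B)$ of this number does not depend on the level, as all degrees in $Z$ are even. If $\pi(Z,B)=0$ for all inner pieces, no value $\sigma(Z,v)$ changes. Otherwise $Z$ has exactly one edge between $q$ and some inner piece. Then $Z$ consists of two $p$--$q$ paths through different parts $B_1$ and $B_2$, so $p,q\in A$, and for $v\notin A$ in a part $B$,
\begin{equation}\label{eq:change}
\sigma(Z,v)\quad\text{changes by}\quad\delta(B_1,B)+\delta(B_2,B).
\end{equation}

Let $S$ be the set of parts traversed by a $p$--$q$ path of $L[A]$, and let $N$ be the set of parts with a vertex not in $A$. (These correspond to the spined and the non-full components of~\cite{add}.) Every part is traversed by some $p$--$q$ path of $L$; for $O$, descend from $p$ to $s$, follow $W$, and descend from $t$ to $q$. Hence every part is in $S\cup N$. The old solution $x$ has two symmetric properties.

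\begin{enumerate}
\item[(d)] \emph{If $O\in N$, then $x(B_1,B)=x(B_2,B)$ for all distinct inner pieces $B_1,B_2\in S$ and $B\in N$.}

Take a cycle $Z'$ of $L[A]$ through $B_1$ and $B_2$, and vertices $z\in O\setminus A$ and $v\in B\setminus A$. We have $\sigma(Z',z)=0$: in the band this follows from (b), on the level of $p$ the sum is $2x(p,z)$, and elsewhere it is empty. By~\eqref{eq:side}, $0=\sigma(Z',v)=x(B_1,B)+x(B_2,B)$.

\item[(e)] \emph{If $O\in S$, then $x(B_1,B)=x(B_2,B)$ for all distinct inner pieces $B_1,B_2\in N$ and $B\in S$.}

Take a cycle $Z'$ of $L[A]$ through $B$ and $O$, and vertices $v_i\in B_i\setminus A$. Then $\sigma(Z',v_i)=x(B,B_i)+\sum_D\pi(Z',D)\,x(D,B_i)$, where $D$ ranges over the pieces that are not inner. The left side is independent of $i$ by~\eqref{eq:side}, and so is the last sum by (b).
\end{enumerate}

We claim that if $O\in N$, then $\delta(B_1,B)=\delta(B_2,B)$ for all distinct $B_1,B_2\in S$ and all $B\in N$.
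\begin{itemize}
\item If $B_0\in S$, then by (d) no cyclic triangle consists of $B_0$, a piece of $S$, and a piece of $N$. So $\delta$ vanishes on $S\times N$. By (e), the same holds if $B_0\in N$ and $O\in S$.
\item Otherwise $O,B_0\in N\setminus S$. By (d), $x(B_1,B_0)=x(B_2,B_0)$. Hence $\delta(B_1,B_2)=0$, and both sides of the claim vanish for $B\in\{O,B_0,B_1,B_2\}$. For any other $B\in N$, (d) also gives $x(B_1,B)=x(B_2,B)$, so the triangles $B_0B_1B$ and $B_0B_2B$ are oriented alike.
\end{itemize}
Thus, if $O\in N$, the change in~\eqref{eq:change} is zero. If $O\in S$, the same argument with $S$ and $N$ exchanged shows that each term in~\eqref{eq:change} is independent of $B\in N$. In both cases $\sigma(Z,v)$ changes by the same amount for all $v\notin A$, so $x'$ satisfies~\eqref{eq:side}.
\end{proof}

The theorem now follows.

\begin{theorem}\label{th:test}
Given a clustered graph $C(G,T)$ with $G$ biconnected, one can decide in polynomial time whether it has a loose \zzc-drawing, and construct one if so. For flat $T$ the same holds for nested \zzc-drawings.
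\end{theorem}

\begin{proof}
By Lemma~\ref{le:good}, applied to $L$, and by Lemmas~\ref{le:system} and~\ref{le:pivot}, a loose drawing exists if and only if \eqref{eq:anti}--\eqref{eq:side} has a solution. As $\sigma(Z,v)$ is a sum over the edges of $Z$, it suffices to impose~\eqref{eq:side} for the fundamental cycles of a spanning forest of each $L[A]$. Graph $L$ has $O(|V||E|)$ vertices and edges, so the system then has polynomial size, and Gaussian elimination solves it.

There are polynomially many triangles, so polynomially many pivoting steps make a solution transitive. The proof of Lemma~\ref{le:good} then yields the regions. For flat $T$, enlarge the region of the root.
\end{proof}

\section{Complexity of Nested Drawings}\label{se:complexity}

In this section we show that Theorem~\ref{th:test} does not extend to nested drawings of arbitrary hierarchies, unless P${}={}$NP. We use two observations on nested drawings.

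First, let a cluster $\mu$ consist of two non-adjacent vertices $u,v$. The interior of $R(\mu)$ is connected and meets $G$ in two disjoint stars, centered at $u$ and $v$. So it contains an arc from one star to the other through a single face. Prolonging it alongside the stars gives an arc from $u$ to $v$ in $R(\mu)$ whose interior lies in that face. We call this arc the \emph{link} of $\mu$.

Second, a disc $R(\nu)$ contains the edges of $G[V(\nu)]$ and the links of the children of $\nu$. Hence no simple closed curve in the union of these edges and links separates two vertices outside $\nu$.

This already distinguishes the two notions. Take two disjoint edges $(a,c)$ and $(b,d)$, and two vertices $g,h$ adjacent to all of $a,b,c,d$. Let $\nu=\{a,b,c,d\}$ have children $\{a,b\}$ and $\{c,d\}$. The embedding with faces $gahb$ and $gchd$ is good, and satisfies the conditions of~\cite[Lemma~1]{add}. In a nested drawing, however, the two links would run through the two quadrilateral faces. With $(a,c)$ and $(b,d)$ they would form a closed curve separating $g$ from $h$, which is impossible.

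\begin{theorem}\label{th:hard}
It is NP-hard to decide whether $C(G,T)$ has a nested \zzc-drawing, even if $G$ is a subdivision of a triconnected planar graph and $T$ has height three.
\end{theorem}

\begin{proof}
We reduce from \textsc{Planar 3-Sat}, the satisfiability problem for formulas with at most three literals per clause and a planar variable-clause incidence graph, which is NP-complete~\cite{l}. After removing repeated literals and tautologies and propagating unit clauses, we may assume that each clause has two or three literals, on distinct variables. Make the incidence graph connected by adding clauses $(\xi\vee\xi'\vee\xi'')$, with $\xi,\xi'$ in different components and $\xi''$ new. Then replace each variable $\xi$ having $k\geq2$ occurrences with copies $\xi_1,\dots,\xi_k$, one per occurrence in their circular order, and add the clauses $(\neg\xi_i\vee\xi_{i+1})$, with indices modulo $k$. Satisfiability, planarity, and connectivity are preserved. Now each variable occurs at most three times, and in at most one clause of size three.

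\medskip\noindent{\bf Construction.}
Start from a planar drawing of the incidence graph.
\begin{enumerate}
\item Replace each variable $\xi$ with a small disc. Split it by a \emph{diameter}, joining two vertices $a_\xi,b_\xi$ of its boundary, into two \emph{cells} $f_\xi$ and $f_{\neg\xi}$. The part of the boundary of a cell off the diameter is its \emph{rim}. Since $\xi$ occurs at most three times, we can arrange that the occurrences of each literal $\ell$ leave through the rim of $f_\ell$.
\item Replace each clause, with literals $\ell_1,\dots,\ell_k$ in circular order, with $k$ disjoint \emph{clause edges}. The $i$-th runs alongside the incidence graph from a new vertex on the rim of $f_{\ell_i}$ to a new vertex on the rim of $f_{\ell_{i+1}}$, with indices modulo $k$. Each occurrence thus creates two rim vertices.
\item For each such rim vertex $y$, put a new vertex $y'$ on the diameter of its cell. For each cell, the vertices $y$ and the vertices $y'$ appear in the same order from $a_\xi$ to $b_\xi$.
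\item Let cluster $\nu$ consist of all vertices created so far. Its children are the pairs $\{a_\xi,b_\xi\}$ and $\{y,y'\}$. Cluster $\nu$ and all vertices created below are children of the root.
\item Subdivide every edge of the rims and diameters. Triangulate each face that is not a cell as follows: for each edge of its boundary walk add a vertex adjacent to both ends, join the added vertices in a cycle, and add a center adjacent to all of them.
\end{enumerate}
This takes polynomial time. The edges of $G[V(\nu)]$ are exactly the clause edges, and each of them lies between two triangular faces whose third vertices are outside $\nu$.

Without the diameters, the graph is simple and its faces are bounded by triangles and by pairwise disjoint chordless cycles. Any two facial cycles thus meet in at most a vertex or an edge, so this graph is triconnected~\cite{mt}. Hence $G$ is a subdivision of a triconnected planar graph, and by Whitney's theorem (see~\cite{mt}) it has the same faces in all planar drawings. In particular, the link of $\{y,y'\}$ must lie in the cell having $y$ on its rim, and the link of $\{a_\xi,b_\xi\}$ must lie in $f_\xi$ or in $f_{\neg\xi}$.

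\medskip\noindent{\bf From a drawing to an assignment.}
Given a nested drawing, declare false the literal $\ell\in\{\xi,\neg\xi\}$ whose cell contains the link of $\{a_\xi,b_\xi\}$. This link meets every other link in $f_\ell$, since their ends alternate on the boundary. So the two rim vertices of any occurrence of $\ell$ are joined by an arc through $f_\ell$ within the union of the links. If all literals of a clause were false, these arcs and the edges of the clause would form a simple closed curve. This curve would separate the third vertices of the two triangles on any of its clause edges, contrary to the second observation. Hence the formula is satisfied.

\medskip\noindent{\bf From an assignment to a drawing.}
Given a satisfying assignment, draw pairwise disjoint links for the pairs $\{y,y'\}$. Draw the link of $\{a_\xi,b_\xi\}$ in the cell of the false literal, crossing each link there once. Let $J$ be the union of all links and clause edges, with crossings regarded as vertices.

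We claim that $J$ is a forest. The links in one cell form a forest, and links in different cells are disjoint. A clause edge ending at the cell of a true literal leads only to a leaf $y'$. So a cycle of $J$ would alternate between cells of false literals and clause edges joining two such cells. A satisfied clause has no such edge if its size is two, and at most one if its size is three. Each cell is therefore incident to at most one such edge, and the claim follows.

While $J$ is disconnected, some cell has vertices of two components of $J$ on its boundary, because the incidence graph is connected. An arc between them in this cell contains a subarc that joins two components and otherwise misses $J$; add it to $J$. In the end $J$ is a tree whose intersection with $G$ is exactly $G[V(\nu)]$. Take a thin neighborhood of $J$ as $R(\nu)$, thinner neighborhoods of the links as the regions of its children, and a large disc for the root. This is a nested drawing.
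\end{proof}

\section{Open Problems}\label{se:open}

Two questions are left open. First, biconnectivity enters our test only through the $st$-numbering. Is there a similar linear system for loose drawings of graphs that are merely connected? This would answer a question of~\cite{add}. Second, we made no attempt to keep the system small. It would be interesting to know whether its structure permits a nearly linear-time test.

\end{document}
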